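# An area law for the quantum control of reversible dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A programmable processor executes a gate specified by the state of a finite quantum system. Mo and Chiribella found the best accuracy for rotating a qubit about a variable axis, assuming that the program is a spin that rotates with the axis. They asked whether other encodings do better. Here we remove the assumption. For every closed two-parameter family of gates, the least worst-gate infidelity achievable with a $D$-dimensional program is asymptotically $A/(2\pi D)$, where $A$ is the area of the family. Spin coherent states are therefore asymptotically optimal among all encodings, for targets of every spin, except at $180$ degrees, where the error can be halved. We also find the asymptotic measure-and-operate benchmark for arbitrary encodings and show that coherent control beats it. For families with any number of parameters, we determine to within one qubit the program size needed for a given small average error.

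## I. Introduction

A quantum device is programmable if its dynamics can be selected by preparing the state of a control system. Nielsen and Chuang showed that a finite control system cannot select exactly among infinitely many unitary gates [1]. Some error is unavoidable, and three questions follow. How small can the error be for a program of given size? Which states make the best programs? How much is lost by measuring the program instead of coupling it coherently to the target?

Sharp answers are known when the encoding respects a symmetry. Mo and Chiribella [2,3] studied qubit rotations by a fixed angle $\theta$ about a variable axis, encoded covariantly in a spin $j$. They found the optimal fidelity, which behaves as $1-(1-\cos\theta)/(3j)$ and is attained by the Heisenberg coupling considered in Ref. [4]. Measuring the program doubles the error. A similar factor of two was recently found for programs carried by a hydrogen atom [5]. Reference [2] left open whether unrestricted encodings improve the tradeoff. It also proposed a strategy for targets of higher spin, without proving it optimal.

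For unrestricted encodings, previous work has determined the exponent of the tradeoff. Improving on Ref. [6], Yang, Renner, and Chiribella [7] did so for the family of all gates. Hashimoto, Yoshida, and Murao [8] extended the result to every closed $\nu$-parameter family. They proved that the least program dimension $D$ for diamond-norm error $\epsilon$ satisfies

$$\frac\nu2\log\frac1\epsilon-\frac{3\nu}2\log\log\frac1\epsilon-O(1)\le\log D\le\frac\nu2\log\frac1\epsilon+O(1),\tag{1}$$

with the upper bound attained by a classical program. These bounds leave a factor $\log^{3\nu/2}(1/\epsilon)$ in $D$ undetermined. They neither establish the $1/j$ law expected in Ref. [2] nor say whether its coefficient is optimal.

In this paper we close the gap in Eq. (1) for every $\nu$. For $\nu=2$ we also find the exact coefficient of the worst-gate infidelity. It depends only on the area of the family and is attained by coherent states. The main new tool is a sharp bound on the area of the region where two Hermitian matrices have approximate joint eigenvectors.

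Section II states the area law and applies it to rotations. Section III gives the benchmark, and Section IV describes an optimal processor. Section V treats families with any number of parameters, and Section VI concludes. The proofs are in the appendices.

## II. Accuracy vs size for arbitrary encodings

A *family* $\mathsf S$ is a smooth compact submanifold, without boundary, of the gates on $\mathbb C^d$ taken modulo phases. Its dimension is $\nu\ge1$. A strategy consists of a channel $\mathcal C$ from $\mathbb C^D\otimes\mathbb C^d$ to $\mathbb C^d$ and a program state $\rho_V$ on $\mathbb C^D$ for each $V\in\mathsf S$. The encoding need not be covariant or continuous.

The error on the gate $V$ is the entanglement infidelity

$$\epsilon(V)=1-\langle\Phi_V|(\mathcal C\otimes\mathcal I)(\rho_V\otimes|\Phi\rangle\langle\Phi|)|\Phi_V\rangle=\frac{d+1}{d}\,[1-F(V)].\tag{2}$$

Here $|\Phi\rangle$ is maximally entangled, $|\Phi_V\rangle=(V\otimes I)|\Phi\rangle$, and $F(V)$ is the input-output fidelity averaged over pure inputs [9].

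The infidelity between two gates, $1-|\mathrm{Tr}\,V^\dagger V'|^2/d^2$, induces a Riemannian metric. The step from $V$ to $Ve^{-iG\,dt}$, with $G$ traceless, has squared length

$$ds^2=\frac{\mathrm{Tr}\,G^2}{d}\,dt^2 .\tag{3}$$

All areas, volumes, and averages over $\mathsf S$ refer to this metric.

Let $\epsilon_{\max}(D)$ and $\epsilon_{\rm av}(D)$ be the least achievable values of the maximum and of the average of $\epsilon(V)$ over $\mathsf S$. Under the covariance assumption of Ref. [2] the two optimizations coincide, because the processor can be symmetrized. All limits below are taken with $\mathsf S$ fixed.

The main result is the following **area law**, proved in Appendices A–C. For every two-parameter family of area $A$,

$$\boxed{\;\lim_{D\to\infty}D\,\epsilon_{\max}(D)=\frac{A}{2\pi}\;}\tag{4}$$

Consider the rotations $V_{\mathbf n}=e^{-i\theta\,\mathbf n\cdot\mathbf K}$ of a spin $k\ge1/2$. Tilt the axis by $d\varphi$ about a unit vector $\mathbf m\perp\mathbf n$. The corresponding generator is $G=(R_{\mathbf n}^{-1}\mathbf m-\mathbf m)\cdot\mathbf K$, where $R_{\mathbf n}$ is the rotation in space. Since $|R_{\mathbf n}^{-1}\mathbf m-\mathbf m|^2=2(1-\cos\theta)$, Eq. (3) gives

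$$ds^2=\tfrac23\,k(k+1)(1-\cos\theta)\,d\varphi^2 .$$

For $0<\theta<\pi$ the family is a sphere of area $\frac{8\pi}3k(k+1)(1-\cos\theta)$. Write $D=2j+1$, without assuming that the program transforms as a spin. The best fidelity that can be guaranteed for every axis is then

$$F_{\rm opt}=1-\frac{k(2k+1)(1-\cos\theta)}{3j}+o\!\left(\frac1j\right),\qquad 0<\theta<\pi .\tag{5}$$

For $k=1/2$ this is the covariant optimum of Ref. [2], so no encoding improves either its scaling or its coefficient. For $k>1/2$ it is the fidelity of the strategy proposed there, which is thus asymptotically optimal.

At $\theta=\pi$ the axes $\mathbf n$ and $-\mathbf n$ give the same gate. The family is a projective plane with half the area, and

$$F_{\rm opt}=1-\frac{k(2k+1)}{3j}+o\!\left(\frac1j\right),\qquad\theta=\pi .\tag{6}$$

For qubits, this error is half the optimal covariant error of Ref. [2].

The lower bound in Eq. (4) rests on two inequalities valid for every $D$. First, there is an isometric embedding $V\mapsto r(V)$ of the gates into $\mathbb R^N$ such that every processor defines observables $X_1,\dots,X_N$ on the program with

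$$\epsilon(V)\ge\sum_{\alpha=1}^N\mathrm{Tr}\big[\rho_V\,(X_\alpha-r_\alpha(V))^2\big].\tag{7}$$

A good program is therefore an approximate joint eigenstate of these observables. Second, any two Hermitian $D\times D$ matrices satisfy

$$\mathrm{Area}\Big\{(x,y):\ \lambda_{\min}\big[(X-x)^2+(Y-y)^2\big]\le\epsilon\Big\}\le2\pi\epsilon D ,\tag{8}$$

where $\lambda_{\min}$ is the smallest eigenvalue.

The set in Eq. (8) is known as the quadratic pseudospectrum [10]. For commuting matrices it is a union of $D$ discs, with area at most $\pi\epsilon D$. Noncommutativity can gain at most a factor of two, and truncated position and momentum operators attain that factor as $D\to\infty$. Frank, Loss, and Weidl found the same factor when counting eigenvalues in a constant magnetic field [11]. Equation (8) makes no assumption on $[X,Y]$, which plays the role of the field.

## III. Benchmark for untrusted encodings

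A measure-and-operate (MO) strategy measures the program and applies to the target a channel that depends on the outcome. The MO benchmark of Ref. [2] certifies coherent control provided that the encoding is known to be covariant.

That proviso matters. For qubit rotations with $\theta=\pi$ and $j=3/2$, the covariant benchmark is $64\%$ and the covariant quantum optimum is $71\%$. A classical trit naming the coordinate axis closest to $\mathbf n$ has average fidelity

$$\frac13+\frac23\int d\mathbf n\,\max_i n_i^2=\frac59+\frac4{3\sqrt3\,\pi}\approx80\% .$$

Let $\epsilon^{\rm MO}_{\rm av}(D)$ be the least average error of MO strategies with arbitrary encoding. Appendix D uses an argument of Frenkel and Weiner [12] to reduce its computation to classical quantization, whose asymptotics is known [13,14]. For every two-parameter family the result is

$$\lim_{D\to\infty}D\,\epsilon^{\rm MO}_{\rm av}(D)=\frac{5\pi}{9\sqrt3}\cdot\frac A{2\pi},\qquad\frac{5\pi}{9\sqrt3}=1.0076\ldots\tag{9}$$

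The limit is attained by a classical table of $D$ gates arranged in a locally hexagonal pattern.

Equations (4) and (9) show that coherent control has a strict advantage on every two-parameter family. For large $D$, the best coherent processor is more accurate on its worst gate than any MO strategy is on average. The margin between these two quantities is only $0.77\%$, compared with the factor of two found under covariance.

## IV. Realization of the optimal processor

Near a gate $V_0$, a two-parameter family has the form $V_0e^{-i(xG_1+yG_2)}$ to first order, with $G_1,G_2$ orthonormal in the metric (3). Take an oscillator with quadratures $X,Y$ satisfying $[X,Y]=ih$, where $h$ is a small parameter. Encode $(x,y)$ in the coherent state centred at that point, apply

$$(I\otimes V_0)\,\exp\big[-i(X\otimes G_1+Y\otimes G_2)\big],\tag{10}$$

and discard the oscillator.

The vacuum fluctuations produce an error $h$. A disc of area $a$ occupies about $a/(2\pi h)$ oscillator levels. Covering the family with small discs, and taking the direct sum of one truncated oscillator per disc, gives $D\epsilon\to A/(2\pi)$. Appendix C bounds the effects of curvature and truncation. The processor is a single unitary on program and target, with no ancilla.

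For rotations with $\theta<\pi$, the spin coherent states and Heisenberg coupling of Ref. [2] achieve the same coefficient without patches. For $\theta=\pi$, only axes in the upper hemisphere are needed. Up to an exponentially small tail, their coherent states lie in the span of the levels $|j,m\rangle$ with $m\ge-j^{2/3}$. Dropping the other levels asymptotically halves the dimension and realizes Eq. (6).

## V. Programming larger families

Now let $\nu$ be arbitrary, and let $D(\epsilon)$ be the least program dimension that allows average error at most $\epsilon$. Denote by $\omega_\nu$ the volume of the unit ball in $\mathbb R^\nu$. Appendices D and E prove that, as $\epsilon\to0$,

$$c_\nu-o(1)\le\frac{\omega_\nu\,\epsilon^{\nu/2}}{\mathrm{Vol}(\mathsf S)}\,D(\epsilon)\le C_\nu+o(1).\tag{11}$$

The constants are

$$c_\nu=\frac{s\big(\frac{\nu+3}2\big)}{s\big(\frac\nu2\big)\,s\big(\frac32\big)},\qquad s(x)=\Gamma(x+1)\Big(\frac ex\Big)^x,\qquad C_\nu=\omega_\nu Q_\nu^{\nu/2},\tag{12}$$

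where $Q_\nu$ is the classical quantization constant of Eq. (D1). For every $\nu$ they satisfy

$$0.30<c_\nu\le C_\nu<0.72,\qquad C_\nu<2c_\nu .\tag{13}$$

The upper bound in Eq. (11) is attained by a classical table. Hence $\log_2D(\epsilon)$ is determined to within one qubit. For small average error, a quantum program saves less than one qubit over a classical one, whatever the family and the target dimension.

The error (2) is at most half the diamond-norm distance between the implemented channel and the gate. The lower bound in Eq. (11) therefore also holds for the diamond norm, and it removes the $\log\log$ term from Eq. (1). Together with the upper bound of Ref. [8], it shows that the optimal diamond-norm program dimension is $\Theta(\epsilon^{-\nu/2})$.

The bounds are closer for small $\nu$. For $\nu=2$ we have $c_2=(3/5)^{3/2}$, and Eq. (4) supplies the upper bound in

$$0.929\,\frac A{2\pi}\le\liminf_{D\to\infty}D\,\epsilon_{\rm av}(D)\le\limsup_{D\to\infty}D\,\epsilon_{\rm av}(D)\le\frac A{2\pi}.\tag{14}$$

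For the family of all qubit gates, $\nu=3$, $\mathrm{Vol}(\mathsf S)=\pi^2$, and $c_3=4/(3\pi)$. The body-centred cubic lattice gives $Q_3\le19/(64\cdot2^{1/3})$ [15]. Therefore

$$1-o(1)\le\epsilon^{3/2}D(\epsilon)\le1.13+o(1).\tag{15}$$

## VI. Conclusions

For two-parameter families, each dimension of the program can serve an area $2\pi\epsilon$ of gates at error $\epsilon$, and asymptotically no more. This answers the question raised in Ref. [2]. The $1/j$ scaling is optimal for all encodings, both on average and in the worst case. For the worst axis the coefficient is optimal too, except at $\theta=\pi$.

Some constants remain undetermined. For the error averaged over gates, Eq. (14) leaves a gap of about $7\%$. For MO strategies judged on their worst axis, the error for qubit rotations with $\theta<\pi$ lies between $1.0076$ and $2$ times the quantum optimum, by Eq. (9) and Ref. [2]. We have not determined the optimum at finite $D$, or the coefficient for the diamond norm.

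## Appendix A: Observables associated with a processor

### Proof of Eq. (7)

Let $\{\sigma_a\}$ be a Hermitian basis of the $d\times d$ matrices with $\mathrm{Tr}\,\sigma_a\sigma_b=d\,\delta_{ab}$, so that $\sum_a\sigma_a^2=d^2I$. Let $\mathcal C^\dagger$ be the processor in the Heisenberg picture. Define real numbers $r_{ab}(V)$ and Hermitian operators $X_{ab}$ on the program by

$$V^\dagger\sigma_aV=\sqrt2\,d\sum_br_{ab}(V)\,\sigma_b,\qquad\mathcal C^\dagger(\sigma_a)=\sqrt2\,d\sum_bX_{ab}\otimes\sigma_b .$$

Write $\alpha=(a,b)$ and $N=d^4$. Squaring the first relation, taking the trace, and summing over $a$ gives $|r(V)|^2=1/2$.

The map $\mathcal C^\dagger$ is unital and completely positive, so the Kadison–Schwarz inequality gives $\sum_a\mathcal C^\dagger(\sigma_a)^2\le d^2I$. Tracing out the target, we find

$$\sum_\alpha X_\alpha^2\le I/2 .\tag{A1}$$

The entanglement fidelity of a channel $\mathcal E$ with the gate $V$ is $d^{-3}\sum_a\mathrm{Tr}[V^\dagger\sigma_aV\,\mathcal E^\dagger(\sigma_a)]$. Hence

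$$1-\epsilon(V)=2\sum_\alpha r_\alpha(V)\,\mathrm{Tr}[\rho_VX_\alpha].\tag{A2}$$

Expanding the squares in Eq. (7) and inserting Eqs. (A1) and (A2) proves that inequality.

For two unitary gates the same calculation gives $|r(V)-r(V')|^2=1-|\mathrm{Tr}\,V^\dagger V'|^2/d^2$. Thus $r$ is an isometric embedding for the metric (3), and we identify $\mathsf S$ with its image in $\mathbb R^N$.

The error is linear in $\rho_V$. In proving lower bounds we may therefore take $\rho_V$ to be an optimal pure state $\phi_V$. Then $\epsilon(V)$ is the lowest eigenvalue of a matrix that depends continuously on $V$.

### Division into patches

Fix $0<\eta<1$. We construct disjoint compact sets $K_1,\dots,K_L\subset\mathsf S$ and a constant $C$, depending only on $\mathsf S$ and $\eta$, with the following properties.

1. The total volume of the $K_l$ is at least $(1-\eta)\mathrm{Vol}(\mathsf S)$.
2. On each $K_l$, the orthogonal projection $V\mapsto x(V)\in\mathbb R^\nu$ onto a suitable $\nu$-plane is injective and has Jacobian at least $1-\eta$.
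3. For every processor there are Hermitian operators $X^{(l)}_1,\dots,X^{(l)}_\nu$ and positive operators $M_l$, with $\sum_lM_l\le I$, such that for all $V\in K_l$

$$\sum_{a=1}^\nu\big\|(X^{(l)}_a-x_a(V))\phi_V\big\|^2\le\epsilon(V),\qquad\langle\phi_V|M_l|\phi_V\rangle\ge1-C\sqrt{\epsilon(V)} .\tag{A3}$$

Partition $\mathbb R^N$ by a grid of half-open cubes. By compactness, for a fine enough grid the part of $\mathsf S$ in each cube has property 2 with respect to one of its tangent planes. Shift the grid so that its walls meet $\mathsf S$ in a set of zero volume, as happens for almost every shift.

Let $K_l$ consist of the points of $\mathsf S$ in the $l$-th cube at distance at least $\delta$ from the walls. For small $\delta>0$, property 1 holds.

The right side of Eq. (7) is invariant under a simultaneous orthogonal transformation of $(X_\alpha)$ and $(r_\alpha)$. Keeping only the $\nu$ components along the chosen plane gives the first inequality in Eq. (A3).

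For the second, let $P_\alpha$ be the spectral projector of $X_\alpha$ on the $\alpha$-th side of the $l$-th cube. Set $T_l=P_N\cdots P_1$ and $M_l=T_l^\dagger T_l$. These operators belong to distinct outcomes of a sequential measurement of $X_1,\dots,X_N$, so $\sum_lM_l\le I$. For $V\in K_l$, telescoping and Eq. (7) give

$$\|(I-T_l)\phi_V\|\le\sum_\alpha\|(I-P_\alpha)\phi_V\|\le\frac1\delta\sum_\alpha\|(X_\alpha-r_\alpha(V))\phi_V\|\le\frac{\sqrt{N\epsilon(V)}}\delta .$$

The second inequality in Eq. (A3) follows with $C=2\sqrt N/\delta$.

## Appendix B: The area inequality

We prove a weighted form of Eq. (8). Let $n[H]$ be the number of eigenvalues of $H$ strictly below $1$. For all Hermitian $D\times D$ matrices $X,Y,W$ and all $E>0$,

$$\iint n\!\left[\frac{(X-x)^2+(Y-y)^2}{E}+W\right]dx\,dy\le2\pi E\;\mathrm{Tr}\,e^{-W}.\tag{B1}$$

Equation (8) follows by setting $W=0$ and letting $E\downarrow\epsilon$.

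It suffices to show that, for Hermitian $X$ and $U$,

$$\int n\big[(X-x)^2+U\big]\,dx\le2\sqrt\pi\;\mathrm{Tr}\,e^{-U}.\tag{B2}$$

Indeed, rescale to $E=1$ and take $U=(Y-y)^2+W$. The Golden–Thompson inequality gives $\mathrm{Tr}\,e^{-U}\le\mathrm{Tr}[e^{-(Y-y)^2}e^{-W}]$, and $\int e^{-(Y-y)^2}dy=\sqrt\pi\,I$.

Treating one coordinate at a time follows Laptev and Weidl [16]. The first two steps below are a finite-dimensional version of the standard relation between the density of states and the Weyl function [17]. The third step produces the sharp constant.

**Step 1: a Riccati equation.** Fix $\kappa>0$ and set

$$B=I-U+i\kappa,\qquad\mathcal L=\begin{pmatrix}X&I\\B&X\end{pmatrix}.$$

For real $x$, let $\lambda_1(x),\dots,\lambda_D(x)$ be the eigenvalues of $(X-x)^2+U-I$. Then

$$\det(x-\mathcal L)=\det\big[(x-X)^2-B\big]=\prod_p\big(\lambda_p(x)-i\kappa\big)\ne0 .\tag{B3}$$

So $\mathcal L$ has no real eigenvalue, whatever $X$ and $U$ are. For $X=0$ and $U=I$ its eigenvalues are $\pm\sqrt{i\kappa}$, each $D$ times. By continuity, it always has $D$ eigenvalues in the upper half-plane and $D$ in the lower.

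Let $\mathcal H_+$ be the $D$-dimensional spectral subspace of the upper half-plane. For nonzero $(u_0,v_0)\in\mathcal H_+$, the vector $(u_\tau,v_\tau)=e^{i\tau\mathcal L}(u_0,v_0)$ decays exponentially as $\tau\to+\infty$. It obeys $\dot u=i(Xu+v)$ and $\dot v=i(Bu+Xv)$, so

$$\frac d{d\tau}\mathrm{Re}\langle u|v\rangle=\mathrm{Re}\big(-i\|v\|^2+i\langle u|B|u\rangle\big)=-\kappa\|u\|^2 .$$

Therefore $\mathrm{Re}\langle u_0|v_0\rangle=\kappa\int_0^\infty\|u_\tau\|^2d\tau$. This is strictly positive, since $u\equiv0$ would force $v\equiv0$.

In particular $u_0\ne0$. Hence $\mathcal H_+=\{(u,Ru):u\in\mathbb C^D\}$ for a matrix $R$ with $R+R^\dagger>0$. Invariance of $\mathcal H_+$ under $\mathcal L$ reads $B+XR=R(X+R)$, that is,

$$B=R^2+[R,X].\tag{B4}$$

The eigenvalues of $\mathcal L$ in the upper half-plane sum to $\mathrm{Tr}(X+R)$. Since $\mathrm{Tr}\,\mathcal L=2\,\mathrm{Tr}X$, the others sum to $\mathrm{Tr}(X-R)$.

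**Step 2: counting eigenvalues.** Define $\vartheta(x)=\sum_p\arg(\lambda_p(x)+i\kappa)$, with arguments in $(0,\pi)$. Let $a_q+ib_q$ be the eigenvalues of $\mathcal L$. Comparing phases in Eq. (B3) gives

$$\vartheta(x)=\sum_{q=1}^{2D}\arctan\frac{a_q-x}{b_q}.$$

There is no additive multiple of $2\pi$, because both sides are continuous and vanish as $x\to+\infty$.

The integral of the $q$-th term over $[-T,T]$ tends to $\pi a_q\,\mathrm{sgn}\,b_q$ as $T\to\infty$. Since $\vartheta>0$, we obtain

$$\int\vartheta(x)\,dx=\pi\sum_qa_q\,\mathrm{sgn}\,b_q=2\pi\,\mathrm{Re\,Tr}\,R .\tag{B5}$$

**Step 3: bounding the trace.** For real $t$, define

$$G(t)=(R-it)^{-1}=\int_0^\infty e^{-\tau R}e^{i\tau t}d\tau,\qquad P(t)=\frac{G+G^\dagger}{2\pi}=\frac{G(R+R^\dagger)G^\dagger}{2\pi}.$$

The last expression shows that $P(t)\ge0$ and $P(t)=O(t^{-2})$. Fourier inversion at $\tau=0$ gives $\int P(t)\,dt=I$. Also, $\|e^{-\tau R}\|\le1$ implies

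$$\Big\|\int e^{-t^2}G(t)\,dt\Big\|\le\int_0^\infty\sqrt\pi\,e^{-\tau^2/4}d\tau=\pi .\tag{B6}$$

Since $G$ commutes with $R$, we have $\mathrm{Tr}(G[R,X])=0$. Equation (B4) then yields

$$\mathrm{Tr}\big[G(B+t^2)\big]=\mathrm{Tr}\big[G(R^2+t^2)\big]=\mathrm{Tr}(R+it).$$

Taking real parts, for every $t$,

$$\mathrm{Re\,Tr}\,R=\pi\,\mathrm{Tr}\big[P(t)(I+t^2-U)\big]-\kappa\,\mathrm{Im\,Tr}\,G(t).$$

Now use the matrix inequality $I+t^2-U\le e^{t^2}e^{-U}$, multiply by $e^{-t^2}$, and integrate over $t$. With Eq. (B6), the result is

$$\sqrt\pi\;\mathrm{Re\,Tr}\,R\le\pi\,\mathrm{Tr}\,e^{-U}+\pi\kappa D .$$

By Eq. (B5), it follows that $\pi^{-1}\int\vartheta\,dx\le2\sqrt\pi\,(\mathrm{Tr}\,e^{-U}+\kappa D)$. As $\kappa\to0$, each negative $\lambda_p(x)$ contributes $\pi$ to $\vartheta(x)$, and the other contributions are nonnegative. Fatou's lemma gives Eq. (B2).

## Appendix C: Optimal worst-gate error

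### Lower bound

Take the patches of Appendix A with $\nu=2$, and suppose that $\epsilon(V)\le\epsilon$ for all $V$, with $\epsilon>0$. Set

$$E=(1+\eta)\epsilon,\qquad\Lambda=\ln(L/\eta),\qquad W_l=\Lambda(I-M_l).$$

Apply Eq. (B1) to $X^{(l)}_1$, $X^{(l)}_2$, and $W_l$. For $V\in K_l$, evaluate the matrix in brackets at the point $x(V)$. By Eq. (A3), its expectation in $\phi_V$ is at most $(1+\eta)^{-1}+\Lambda C\sqrt\epsilon$. This is below $1$ once $\epsilon$ is below a threshold that depends only on $\mathsf S$ and $\eta$.

The integrand is then at least $1$ on the projection of $K_l$. Hence

$$(1-\eta)\,\mathrm{Area}(K_l)\le2\pi E\,\mathrm{Tr}\,e^{-W_l}\le2\pi E\,\big(\mathrm{Tr}M_l+e^{-\Lambda}D\big).$$

The last step uses $e^{-\Lambda(1-\mu)}\le\mu+e^{-\Lambda}$ for $0\le\mu\le1$, which follows from convexity.

Summing over $l$ gives $(1-\eta)^2A\le2\pi(1+\eta)^2\epsilon D$. Since the threshold does not depend on $D$ and $\eta$ is arbitrary, $\liminf D\,\epsilon_{\max}(D)\ge A/(2\pi)$.

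### Upper bound

Fix $\eta>0$ and let $h\to0$. Implied constants may depend on $\mathsf S$ and $\eta$.

**Covering.** The unit square can be covered by finitely many discs of total area at most $1+\eta$. To see this, use Vitali's theorem to fill all but area $\eta/4$ of it with finitely many disjoint discs. Cover the rest by finitely many squares of total area at most $\eta/2$, and circumscribe a disc about each.

Next, take a fine triangulation of $\mathsf S$ and slightly dilated normal coordinates on each triangle. This represents $\mathsf S$ as the union of the images of finitely many planar regions of total area at most $(1+\eta)A$. The maps are defined on neighbourhoods of the regions and do not increase lengths.

Cover the regions by grid squares of side $h^{1/3}$, and cover each square by a scaled copy of the above discs. For small $h$, this gives a covering of $\mathsf S$ by geodesic discs of radii $\varrho_i$ with

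$$\varrho_i=\Theta(h^{1/3}),\qquad\sum_i\pi\varrho_i^2\le(1+\eta)^3A .\tag{C1}$$

**One disc.** Consider a disc of radius $\varrho$ centred at $V_0$. In normal coordinates, and with a suitable choice of phase, its gates are

$$V=V_0\big[I-i(xG_1+yG_2)\big]+O(\varrho^2),\qquad x^2+y^2\le\varrho^2,$$

where $\mathrm{Tr}\,G_aG_b=d\,\delta_{ab}$. The remainder is uniform by compactness.

Let $X+iY=\sqrt{2h}\,\hat a$, with $\hat a$ the annihilation operator. The coherent state $|\alpha\rangle$ with $\alpha=(x+iy)/\sqrt{2h}$ satisfies

$$\|(X-x)|\alpha\rangle\|^2=\|(Y-y)|\alpha\rangle\|^2=h/2 .$$

Its mean occupation is at most $\bar n=\varrho^2/(2h)=\Theta(h^{-1/3})$.

Let $\Pi$ project on the lowest $\lceil\bar n+\bar n^{2/3}\rceil$ levels. The Chernoff bound for the Poisson distribution gives $\|(I-\Pi)|\alpha\rangle\|^2\le e^{-\bar n^{1/3}/3}$, which vanishes faster than any power of $h$. Take the program $\phi\propto\Pi|\alpha\rangle$, and put $\tilde X=\Pi X\Pi$ and $\tilde Y=\Pi Y\Pi$. We have $\|\Pi X\|,\|\Pi Y\|=O(\varrho)$ and

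$$(\tilde X-x)\Pi|\alpha\rangle=\Pi(X-x)|\alpha\rangle-\Pi X(I-\Pi)|\alpha\rangle ,$$

with the same identity for $Y$. Consequently

$$\|(\tilde X-x)\phi\|^2+\|(\tilde Y-y)\phi\|^2\le h+o(h).\tag{C2}$$

Let $\tilde U$ be the unitary (10) with $\tilde X,\tilde Y$ in place of $X,Y$. The error $\epsilon(V)$ is the squared norm of the part of $\tilde U|\phi\rangle|\Phi\rangle$ orthogonal to $|\Phi_V\rangle$. Hence

$$\sqrt{\epsilon(V)}\le\big\|(\tilde U-I\otimes V)|\phi\rangle|\Phi\rangle\big\|\le\big\|\big[(\tilde X-x)\otimes G_1+(\tilde Y-y)\otimes G_2\big]|\phi\rangle|\Phi\rangle\big\|+O(\varrho^2).$$

The vectors $G_1|\Phi\rangle$ and $G_2|\Phi\rangle$ are orthonormal, and $\varrho^2=O(h^{2/3})=o(\sqrt h)$. Equation (C2) therefore gives $\epsilon(V)\le h+o(h)$, uniformly in $V$.

**All discs.** Take the direct sum of these processors. By Eq. (C1), its program dimension is at most $(1+o(1))(1+\eta)^3A/(2\pi h)$. Given a large $D$, choose $h=(1+\eta)^4A/(2\pi D)$, so that the construction fits in dimension $D$. Since $\eta$ is arbitrary, $\limsup D\,\epsilon_{\max}(D)\le A/(2\pi)$. This completes the proof of Eq. (4).

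## Appendix D: Optimal measure-and-operate error

We use the quantization theorem of Zador and Fejes Tóth in Gruber's Riemannian form [13,14]. For a compact Riemannian manifold $\mathsf S$ of dimension $\nu$, as $D\to\infty$,

$$\min_{\Sigma\subset\mathsf S,\ |\Sigma|\le D}\ \frac1{\mathrm{Vol}(\mathsf S)}\int_{\mathsf S}\mathrm{dist}(V,\Sigma)^2\,dV\sim Q_\nu\Big(\frac{\mathrm{Vol}(\mathsf S)}D\Big)^{2/\nu}.\tag{D1}$$

Here dist is the geodesic distance, $Q_\nu$ depends only on $\nu$, and $Q_2=5/(18\sqrt3)$. We show that $\epsilon^{\rm MO}_{\rm av}(D)$ has the same asymptotics. This gives Eq. (9) and the upper bound in Eq. (11).

For achievability, store the label of the nearest gate $V'\in\Sigma$ and apply it. The error is $|r(V)-r(V')|^2\le\mathrm{dist}(V,\Sigma)^2$.

For the converse, consider any MO strategy. The set of channels is compact, so grouping outcomes makes their number finite at an arbitrarily small cost in error. After refinement, the measurement operators have rank one. Call them $|m_i\rangle\langle m_i|$, and let $e_i(V)$ be the entanglement infidelity between $V$ and the $i$-th channel.

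Following the determinant method of Ref. [12], write $M_T=\sum_{i\in T}|m_i\rangle\langle m_i|$ and choose a random set $J$ of $D$ outcomes with probability $\det M_J$. By the Cauchy–Binet formula these probabilities sum to one, and for every set $T$,

$$\mathrm{Prob}(J\subset T)=\det M_T\le\lambda_{\min}(M_T)\le\mathrm{Tr}[\rho_VM_T].$$

Here we used $0\le M_T\le I$. Take $T=\{i:e_i(V)>t\}$ and integrate over $t\ge0$. This gives

$$\mathbb E\,\min_{i\in J}e_i(V)\le\epsilon(V).$$

Some fixed table $J$ of $D$ channels is therefore at least as good, on average, as the MO strategy.

Equation (7) with a one-dimensional program provides points $z_i\in\mathbb R^N$ such that $e_i(V)\ge|z_i-r(V)|^2$. Given $\eta>0$, choose $\delta$ so that the nearest-point projection onto $\mathsf S$ is smooth on the $\delta$-neighbourhood of $\mathsf S$, with derivative of norm at most $1+\eta$. Form $\Sigma$ from a fixed $\delta$-net of $\mathsf S$ and the projections of those $z_i$, $i\in J$, that lie in this neighbourhood. Then $|\Sigma|\le D+O(1)$, and

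$$\mathrm{dist}(V,\Sigma)\le(1+\eta)\min_{i\in J}|z_i-r(V)| .$$

If the minimum is below $\delta$, this follows by projecting the segment from $r(V)$ to $z_i$. Otherwise it follows from the net. Applying Eq. (D1) and letting $\eta\to0$ completes the converse.

## Appendix E: Families with any number of parameters

### A trace inequality

Laptev and Weidl [16] proved the following inequality, which we need only for bounded, compactly supported functions $Z(t)$ with values in the Hermitian matrices:

$$\mathrm{Tr}\Big(\frac{d^2}{dt^2}+Z(t)\Big)_+^{3/2}\le\frac3{16}\int\mathrm{Tr}\,Z(t)_+^2\,dt .\tag{E1}$$

The subscript $+$ denotes the positive part, and the operator on the left acts on $L^2(\mathbb R;\mathbb C^D)$. We deduce that Hermitian matrices $X,Z$ satisfy

$$\int\mathrm{Tr}\big[Z-(X-x)^2\big]_+^{3/2}dx\le\frac{3\pi}8\,\mathrm{Tr}\,Z_+^2=\int\mathrm{Tr}\big[Z-x^2\big]_+^{3/2}dx .\tag{E2}$$

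Take $Z(t)=e^{-itX}Ze^{itX}$ on $[0,T]$ and zero elsewhere. Let $g$ be a smooth real function of unit $L^2$ norm supported in $[0,\ell]$. Let $\{\chi_p(x)\}$ be a measurable orthonormal eigenbasis of $Z-(X-x)^2$, with eigenvalues $\mu_p(x)$. The unit vectors

$$\psi_{\tau,x,p}(t)=g(t-\tau)\,e^{it(x-X)}\chi_p(x)$$

resolve the identity when summed over $p$ and integrated with $d\tau\,dx/2\pi$.

For $0\le\tau\le T-\ell$, the expectation of $d^2/dt^2+Z(t)$ in $\psi_{\tau,x,p}$ is $\mu_p(x)-\|g'\|^2$. Jensen's inequality and Eq. (E1) give

$$\frac{T-\ell}{2\pi}\int\sum_p\big(\mu_p(x)-\|g'\|^2\big)_+^{3/2}dx\le\frac{3T}{16}\,\mathrm{Tr}\,Z_+^2 .$$

Let $T\to\infty$, and then dilate $g$ so that $\|g'\|\to0$. This proves Eq. (E2).

Set $m=\nu/2$. Applying Eq. (E2) to each of $\nu$ coordinates in turn removes the matrices $X_a$ one by one. The remaining integral is elementary, and we obtain

$$\int_{\mathbb R^\nu}\mathrm{Tr}\Big[Z-\sum_a(X_a-x_a)^2\Big]_+^{3/2}dx\le b_\nu\,\mathrm{Tr}\,Z_+^{m+3/2},\qquad b_\nu=\frac{\pi^m\,\Gamma(5/2)}{\Gamma(m+5/2)} .\tag{E3}$$

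### Lower bound in Eq. (11)

Consider a strategy with average error at most $\epsilon$, and take the patches of Appendix A. Apply Eq. (E3) with $X_a=X_a^{(l)}$ and $Z=EM_l$, where $E>0$. For $V\in K_l$, Eq. (A3) shows that the matrix in brackets, evaluated at $x(V)$, has an eigenvalue at least $E-CE\sqrt{\epsilon(V)}-\epsilon(V)$.

Sum over $l$, using $\sum_l\mathrm{Tr}\,M_l^{m+3/2}\le D$. With $K=\bigcup_lK_l$, this gives

$$(1-\eta)\int_K\Big(E-CE\sqrt{\epsilon(V)}-\epsilon(V)\Big)_+^{3/2}dV\le b_\nu E^{m+3/2}D .$$

The mean of $\epsilon(V)$ over $K$ is at most $\epsilon'=\epsilon/(1-\eta)$, so the mean of $\sqrt{\epsilon(V)}$ is at most $\sqrt{\epsilon'}$. By Jensen's inequality,

$$(1-\eta)^2\,\mathrm{Vol}(\mathsf S)\,\big(E-CE\sqrt{\epsilon'}-\epsilon'\big)_+^{3/2}\le b_\nu E^{m+3/2}D .$$

Choose $E=\epsilon'(m+3/2)/m$. Letting $\epsilon\to0$ and then $\eta\to0$ yields

$$\liminf_{\epsilon\to0}\epsilon^mD(\epsilon)\ge\frac{\mathrm{Vol}(\mathsf S)}{b_\nu}\,\frac{(3/2)^{3/2}\,m^m}{(m+3/2)^{m+3/2}}=c_\nu\,\frac{\mathrm{Vol}(\mathsf S)}{\omega_\nu},$$

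where we used $\omega_\nu=\pi^m/\Gamma(m+1)$.

### Comparison of the constants

The digamma function satisfies $\psi(x+1)>\ln(x+1/2)$. Hence $(\ln s)'(x)=\psi(x+1)-\ln x>1/(2x+1)$. Integrating from $m$ to $m+3/2$, and using $s(3/2)<3.25$, we find

$$c_\nu>\frac1{3.25}\sqrt{\frac{\nu+4}{\nu+1}}\ge\frac1{3.25}\exp\frac3{2\nu+5}>0.30 .$$

For $\nu\le6$ this gives $c_\nu>0.36$. The cubic lattice gives $Q_\nu\le\nu/12$, so $C_1,\dots,C_6$ are at most $0.58$, $0.53$, $0.53$, $0.55$, $0.59$, and $0.65$, respectively. Equation (13) follows in these cases.

For $\nu\ge7$ we use Zador's random-coding bound $Q_\nu\le\Gamma(1+2/\nu)\,\omega_\nu^{-2/\nu}$ [13,15]. We also use $\ln\Gamma(1+u)\le-\gamma u+\pi^2u^2/12$ for $u\ge0$, where $\gamma$ is Euler's constant. Together they give $\ln C_\nu\le-\gamma+\pi^2/(6\nu)$. Thus $C_\nu<0.72$, and

$$\ln\frac{C_\nu}{c_\nu}<\ln3.25-\gamma+\frac{(\pi^2/3-3)\nu+5\pi^2/6}{\nu(2\nu+5)} .$$

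The right side decreases with $\nu$, and at $\nu=7$ it is below $0.68<\ln2$. This proves Eq. (13).
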